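\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\bigO}{\mathcal{O}}

\title{Temporal Spanners beyond Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal path traverses the edges of a time-labeled graph in nondecreasing order of their labels. Every temporal clique has a subgraph with $n^{1+o(1)}$ edges that joins all ordered pairs of vertices by temporal paths of at most three hops, whereas general temporal graphs may need $\Omega(n^2)$ edges merely to stay temporally connected. We study how much of the first result survives when the graph is not complete.

An \emph{adjacency $\alpha$-spanner} of a temporal graph is a subgraph that joins the endpoints of every edge, in both directions, by temporal paths of at most $\alpha$ hops. For static graphs this is the classical notion of a spanner, and for temporal cliques it is the usual temporal $\alpha$-spanner. We prove that \emph{every} temporal graph has an adjacency $3$-spanner of size $\bigO(n^{3/2})$, which is optimal, and an adjacency $(\log\log n)^{\bigO(1)}$-spanner of size $\bigO(n^{1.382})$. In contrast to the static case, no number of hops gives near-linear size: $\Omega(n^{4/3})$ edges can be necessary for every $\alpha$. We also construct temporal graphs in which all pairs are at distance at most two, yet every temporal spanner has $\Omega(n^{20/19})$ edges. Hence the known near-linear bounds for cliques cannot be extended even to diameter two.
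\end{abstract}

\section{Introduction}

In a \emph{temporal graph} $G=(V,E,\lambda)$, each edge is available only at the times given by its labels. A path is \emph{temporal} if its edges can be traversed at nondecreasing times, and $G$ is \emph{temporally connected} if every vertex reaches every other one along such a path. A \emph{temporal spanner} is a spanning subgraph that is still temporally connected. It is a \emph{temporal $\alpha$-spanner} if it also preserves the minimum number of hops between any two vertices up to a factor of~$\alpha$. We write $n=|V|$.

Sparse temporal spanners need not exist. Kempe, Kleinberg, and Kumar~\cite{KKK02} labeled the hypercube so that none of its $\Theta(n\log n)$ edges can be dropped, and Axiotis and Fotakis~\cite{AF16} raised the lower bound to $\Omega(n^2)$. Positive results have therefore concentrated on temporal cliques. For these, Casteigts, Peters, and Schoeters~\cite{CPS21} obtained spanners of size $\bigO(n\log n)$, and Balig\'acs~\cite{Bal26} reduced this to $7n$. Bil\`o, D'Angelo, Gual\`a, Leucci, and Rossi~\cite{BDGLR22} found $(2k-1)$-spanners of size $\widetilde{\bigO}(kn^{1+1/k})$ and showed that $2$-spanners may be quadratic. Our starting point is the recent theorem of Balig\'acs, Bil\`o, Bla\v zej, Dumas, and Zych-Pawlewicz~\cite{BBB26} that three hops already allow size $n^{1+o(1)}$.

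These results leave open whether the tradeoff between size and hops is a feature of cliques alone. In a static graph, a spanner can be defined in two equivalent ways: it approximates all distances, or it replaces every edge by a short path. Under either definition, every graph has a $(2k-1)$-spanner of size $\bigO(n^{1+1/k})$~\cite{ADD93}. In a temporal graph the two definitions differ, because replacement paths need not concatenate. The first one admits no subquadratic bound, by~\cite{AF16}. We show that the second one does.

Call $E'\subseteq E$ an \emph{adjacency $\alpha$-spanner} of $G$ if, for every edge $uv\in E$, the set $E'$ contains a temporal $u$-$v$-path and a temporal $v$-$u$-path with at most $\alpha$ edges each. We allow $\alpha=\infty$, and $G$ need not be temporally connected. For a clique, this is exactly a temporal $\alpha$-spanner. For a graph with a single label, it is exactly a static $\alpha$-spanner. To our knowledge the notion has not been studied for general temporal graphs. Static spanners ignore the labels and so give no upper bound, and for $\alpha=\infty$ the hypercube of~\cite{KKK02} gives the lower bound $\Omega(n\log n)$.

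\paragraph{Our contribution.}
For $\alpha\le 2$, a complete bipartite graph cannot be sparsified at all. For three hops, arbitrary time labels turn out to cost only a constant factor compared with the static case.

\begin{theorem}\label{thm:three}
Every temporal graph on $n$ vertices has an adjacency $3$-spanner of size at most $4n^{3/2}+2n$, computable in polynomial time. For $\alpha\in\{3,4\}$, the order $n^{3/2}$ is best possible.
\end{theorem}

Our main result is that slightly more hops give a polynomial saving. Put
\[
\gamma:=\frac{5-\sqrt5}{2}=1.3819\ldots
\]

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $c$ such that, for large $n$, every temporal graph on $n$ vertices has an adjacency $(\log\log n)^c$-spanner of size $\bigO(n^{\gamma+\varepsilon})$. It can be computed in expected polynomial time.
\end{theorem}

A static graph has spanners of size $n^{1+o(1)}$ for every stretch that tends to infinity. For temporal graphs the tradeoff stops at a polynomial barrier, which lies close to the bound of Theorem~\ref{thm:main}.

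\begin{theorem}\label{thm:barrier}
There are temporal graphs on $n$ vertices with $\Omega(n^{4/3})$ edges in which every adjacency $\infty$-spanner contains all edges.
\end{theorem}

There is a second natural way to generalize the results on cliques. One can keep the requirement that all pairs stay connected, and assume that the \emph{temporal diameter}, the largest minimum number of hops over all ordered pairs, is small. Cliques are the case of diameter one. Near-linear size is lost already in the next case.

\begin{theorem}\label{thm:diameter}
For infinitely many $n$, there is a temporal graph on $n$ vertices of temporal diameter two in which every temporal spanner has $\Omega(n^{20/19})$ edges.
\end{theorem}

Theorem~\ref{thm:three} adapts the Z-shaped paths through a common source that are used in~\cite{BBB26}. For Theorem~\ref{thm:main}, we first reduce to an extremal problem: how many edges can a bipartite graph have if no edge has a short temporal detour? In a densest such graph we find many dense pieces that follow each other in time. The earliest neighbors of different pieces must be disjoint, since a common one would close a detour. Applying the extremal bound both to the pieces and to their neighborhoods shows that these neighborhoods are too large to be disjoint.

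The closest earlier work on this extremal problem that we know of is by Pach and Tardos~\cite{PT06}. They proved the bound $\bigO(n^{4/3})$ for $0$-$1$ matrices that avoid all positive orthogonal cycles, and used it to rederive the Szemer\'edi--Trotter theorem. Even when the edge order comes from a matrix, detours account for only some of these cycles, so their upper bound does not apply. Their observation that incidence matrices avoid such cycles contains the convexity argument behind Theorem~\ref{thm:barrier}. Our way of finding a single dense piece follows Buci\'c et al.~\cite{BKP20}, who build on the height tables of Milans~\cite{Mil17}.

We do not determine the exponent for large $\alpha$, which lies between $4/3$ and $\gamma$. For constant $\alpha\ge5$ we only place it between $4/3$ and $3/2$. Our theorems give no new bound for cliques themselves.

\section{Preliminaries}

All graphs are simple, and logarithms are to base $2$. For upper bounds we may keep one label per edge, and our lower-bound constructions use only one. Thus $\lambda(e)$ is a number, and the size of a spanner is its number of edges.

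A \emph{temporal bigraph of order $n$} is a bipartite temporal graph with pairwise distinct labels whose sides are a set $S$ of at most $n$ \emph{sources} and a set $T$ of at most $n$ \emph{targets}. We write its edges as $st$ with $s\in S$ and $t\in T$, and we write $e<f$ for $\lambda(e)<\lambda(f)$. An edge set \emph{$\alpha$-covers} $st$ if it contains a temporal $s$-$t$-path with at most $\alpha$ edges. It is an \emph{$\alpha$-cover} of the bigraph if it $\alpha$-covers every edge. The doubling construction of Angrick et al.~\cite{ABF24} reduces our problem to this setting.

\begin{observation}\label{obs:double}
If every temporal bigraph of order $n$ has an $\alpha$-cover of size at most $M$, then every temporal graph on $n$ vertices has an adjacency $\alpha$-spanner of size at most $M$.
\end{observation}

\begin{proof}
Let $S$ and $T$ be copies of $V$. Replace each edge $uv$ by the edges $u_Sv_T$ and $v_Su_T$, both with label $\lambda(uv)$, and break all ties arbitrarily. Project an $\alpha$-cover back to $G$. A temporal $u_S$-$v_T$-path projects to a $u$-$v$-walk with nondecreasing labels. Erasing its loops leaves a temporal path that is no longer.
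\end{proof}

In a temporal bigraph, a \emph{trail} is a walk with strictly increasing labels. A \emph{chain} is a sequence of edges $f_0<\dots<f_k$ in which consecutive edges share an endpoint. Induction on $k$ gives the following.

\begin{observation}\label{obs:chain}
Let $f_0<\dots<f_k$ be a chain. For every endpoint $v$ of $f_0$ and every endpoint $w$ of $f_k$, there is a (possibly empty) trail from $v$ to $w$ that uses only edges of the chain.
\end{observation}

For a nonempty edge set $U$, let $S(U)$ and $T(U)$ be the sets of sources and targets incident to $U$. The average degrees of $U$ on the two sides are
\[
d_S(U):=\frac{|U|}{|S(U)|}\qquad\text{and}\qquad d_T(U):=\frac{|U|}{|T(U)|}.
\]
We call $U$ \emph{thick} if both are at least $2$.

\section{Three-hop covers of temporal bigraphs}

In a biclique, the procedure of~\cite{BBB26} routes many pairs through one source. The next lemma does this when some edges are missing.

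\begin{lemma}\label{lem:hub}
In a temporal bigraph of order $n$ with $m\ge1$ edges, one can find in polynomial time a set of at most $2n$ edges that $3$-covers at least $m^2/(2n^2)$ edges.
\end{lemma}

\begin{proof}
For a source $s^*$, let $E(s^*)$ be the set of edges $st$ such that $s^*t$ is an edge and $st\le s^*t$. Counting at each target and using the Cauchy--Schwarz inequality, we get
\[
\sum_{s^*\in S}|E(s^*)|=\sum_{t\in T}\binom{\deg(t)+1}{2}\ge\frac{m^2}{2n}.
\]
Choose $s^*$ with $|E(s^*)|\ge m^2/(2n^2)$.

For every source $s\ne s^*$ incident to $E(s^*)$, consider the targets $t$ with $st\in E(s^*)$, and let $t_s$ be the one for which $s^*t$ is earliest. Let $Z$ consist of the edges $st_s$ and all edges at $s^*$, so that $|Z|\le2n$. If $st\in E(s^*)\setminus Z$, then $st_s<s^*t_s<s^*t$. Hence $(s,t_s,s^*,t)$ is a temporal path in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
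Apply Lemma~\ref{lem:hub} repeatedly to the bigraph formed by the edges that are not yet covered. Let $m_j$ be their number after $j$ rounds. Then $m_{j+1}\le m_j(1-m_j/(2n^2))$. As long as $m_{j+1}>0$, this gives $1/m_{j+1}\ge 1/m_j+1/(2n^2)$, and so $m_j\le 2n^2/j$. Stop after $\lceil\sqrt n\rceil$ rounds and add all remaining edges. The resulting $3$-cover has size at most $2n\lceil\sqrt n\rceil+2n^{3/2}\le4n^{3/2}+2n$, and Observation~\ref{obs:double} applies.

For the lower bound, take the incidence graph of a projective plane with any labels. It has $\Omega(n^{3/2})$ edges and girth $6$, so no edge can be replaced by a path with at most four edges.
\end{proof}

\section{Smaller covers with more hops}

In this section we prove Theorem~\ref{thm:main}. A temporal bigraph is \emph{$\alpha$-critical} if every edge $st$ is the only temporal $s$-$t$-path with at most $\alpha$ edges. This property passes to subgraphs. It is also preserved if we exchange $S$ and $T$ and reverse the order of the labels.

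Deleting redundant edges one at a time does not produce a cover, since a later deletion may destroy an earlier detour. We use random sampling instead, in the spirit of the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT95}.

\begin{lemma}\label{lem:sample}
Suppose that every $\alpha$-critical bigraph of order $n\ge 2$ has at most $M$ edges. Then every temporal bigraph of order $n$ has an $\alpha$-cover of size $\bigO(M\log n)$. Given $M$, it can be computed in expected polynomial time.
\end{lemma}

\begin{proof}
Let the bigraph have $m$ edges. If $m\le4M$, take all of them. Otherwise, put each edge into a set $R$ independently with probability $p:=4M/m$. Call an edge $e$ \emph{exposed} if $R\setminus\{e\}$ does not $\alpha$-cover $e$. This event is independent of the event $e\in R$. The exposed edges in $R$ form an $\alpha$-critical bigraph, so
\[
p\sum_e\Pr[e\text{ is exposed}]\le M .
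\]
Thus the expected number of exposed edges is at most $m/4$, while the expected size of $R$ is $4M$. By Markov's inequality, with probability at least $1/4$ we have $|R|\le16M$ and at most $m/2$ edges are exposed. Both conditions can be checked in polynomial time. Resample until they hold, keep $R$, and recurse on the bigraph of exposed edges. The recursion has depth at most $2\log n$.
\end{proof}

It remains to bound the size of critical bigraphs. We start with two basic properties.

\begin{lemma}\label{lem:basic}
In an $\alpha$-critical bigraph with $\alpha\ge3$, the following hold.
\begin{enumerate}
\item[(a)] If $st$ is an edge, then no trail from $s$ to $t$ has between $2$ and $\alpha$ edges.
\item[(b)] Every thick set $U$ satisfies $|U|\ge\frac14\,d_S(U)\,d_T(U)\max\{d_S(U),d_T(U)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By criticality, such a trail is not a path. It therefore has a subtrail $v_0,v_1,\dots,v_k=v_0$ that is a cycle, with $4\le k\le\alpha$. Delete the last edge of this cycle if $v_0\in S$, and the first edge if $v_0\in T$. In both cases we obtain a temporal path with $k-1\ge3$ edges from a source to an adjacent target, a contradiction.

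(b) Let $s\neq s'$ be sources. At most one common neighbor $t$ satisfies $st<s't$. Indeed, if $t$ and $t'$ both do and $s't<s't'$, then $(s,t,s',t')$ is a temporal path and $st'$ is an edge. So any two sources have at most two common neighbors. By convexity,
\[
\frac{|U|\,d_T(U)}4\le|T(U)|\,\frac{d_T(U)(d_T(U)-1)}{2}\le2\binom{|S(U)|}{2}\le\frac{|U|^2}{d_S(U)^2}.
\]
This gives $|U|\ge d_S(U)^2d_T(U)/4$. The other bound follows by exchanging the sides and reversing the labels.
\end{proof}

Fix constants $0<u<(\sqrt5-1)/2$ and $0<\delta<1$. The first condition gives $u^2+u<1$, so
\[
\theta:=\frac{u(2+u)}{1+u}<1 .
\]
We use the parameters
\[
h:=\lceil7\log\log n\rceil,\quad
K:=\bigl\lceil(2^{15}h^2)^{1/(1-\theta)}\bigr\rceil,\quad
D:=2^{10}Kh^2,\quad
\alpha:=K(h+1)+1 .
\]
All of them are $(\log\log n)^{\bigO(1)}$. For the rest of the section, $n$ is sufficiently large in terms of $u$ and $\delta$. For a thick set $U$, define
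\[
\rho(U):=\frac{|U|}{d_S(U)^{1+u}\,d_T(U)^2},
\]
so that
\begin{equation}\label{eq:sides}
|S(U)|=\rho(U)\,d_S(U)^u\,d_T(U)^2
\qquad\text{and}\qquad
|T(U)|=\rho(U)\,d_S(U)^{1+u}\,d_T(U).
\end{equation}

\begin{theorem}\label{thm:critical}
In an $\alpha$-critical bigraph of order $n$, every thick set $U$ satisfies $\rho(U)\ge n^{-\delta}/4$.
\end{theorem}

We argue by contradiction. Suppose that the theorem fails for some bigraph, let $E$ be a thick set in it that minimizes $\rho$, and discard all other edges. Write
\[
m:=|E|,\qquad A:=d_S(E),\qquad B:=d_T(E),\qquad \rho_0:=\rho(E)<n^{-\delta}/4 .
\]
Lemma~\ref{lem:basic}(b) gives $\rho_0\ge1/(4A^u)$ and $\rho_0\ge1/(4B)$. Hence $A,B>n^\delta$.

Suppose that $U\subseteq E$ satisfies $d_S(U)\ge A/x$ and $d_T(U)\ge B/x$ for some $1\le x\le n^\delta/2$. Then $U$ is thick, so $\rho(U)\ge\rho_0$, and therefore
\begin{equation}\label{eq:minimal}
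|U|\ge\frac m{x^4}
\qquad\text{and}\qquad
|T(U)|\ge\frac{\rho_0A^{1+u}B}{x^{2+u}} .
\end{equation}

To find edges from which there are many ways to continue, we repeatedly remove late edges. For $U\subseteq E$ and positive integers $a,b$, the \emph{$(a,b)$-peeling} of $U$ is the sequence $U=U^{(0)}\supseteq U^{(1)}\supseteq\cdots$ defined as follows. The set $U^{(j+1)}$ arises from $U^{(j)}$ by simultaneously deleting the $a$ latest edges at every source and the $b$ latest edges at every target, or all edges at a vertex that has fewer. Then
\begin{equation}\label{eq:peel}
|U^{(j)}|\ge|U|-j\bigl(a|S(U)|+b|T(U)|\bigr).
\end{equation}
Moreover, for every edge of $U^{(j+1)}$, the set $U^{(j)}$ contains at least $a$ later edges at its source and at least $b$ later edges at its target. The \emph{reverse} peeling deletes the earliest edges instead.

The next lemma is a ball-growing argument as in~\cite{BKP20}. The minimality of $E$ brings the number of steps down from $\bigO(\log n)$ to $h$.

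\begin{lemma}\label{lem:grow}
Let $a\ge A/D$ and $b\ge B/D$ be integers, consider the $(a,b)$-peeling of a set $U\subseteq E$, and let $e\in U^{(j)}$ with $j\ge h$. Then there is a nonempty set $W\subseteq U^{(j-h)}$ such that
\begin{itemize}
\item $d_S(W)\ge a/2$ and $d_T(W)\ge b/2$, and
\item for every $f\in W$, there is a chain of at most $h+1$ edges from $e$ to $f$.
\end{itemize}
The same holds for the reverse peeling, with chains from $f$ to $e$.
\end{lemma}

\begin{proof}
Set $W_0:=\{e\}$. For $0\le i<h$, obtain $W_{i+1}$ from $W_i$ by adding every edge of $U^{(j-i-1)}$ that shares an endpoint with an earlier edge of $W_i$. Then $W_i\subseteq U^{(j-i)}$, and every edge of $W_i$ ends a chain of at most $i+1$ edges that starts with $e$.

By the peeling property, $|W_{i+1}|\ge a|S(W_i)|$ and $|W_{i+1}|\ge b|T(W_i)|$. With $g_i:=|W_{i+1}|/|W_i|$, this says
\[
d_S(W_i)\ge a/g_i\qquad\text{and}\qquad d_T(W_i)\ge b/g_i .
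\]
It thus suffices to find $i<h$ with $g_i\le2$.

Suppose there is none. Put $R_i:=m/|W_i|$, so that $1\le R_i\le n^2$ and $R_{i+1}=R_i/g_i$. Every index $i<h$ is of one of the following types.
\begin{itemize}
\item We have $g_i\ge n^{\delta/2}$. There are at most $4/\delta$ such indices.
\item We have $R_i<D^8$. Since each step more than halves $R_i$, there are at most $8\log D$ such indices.
\item We have $g_i<n^{\delta/2}$ and $R_i\ge D^8$. Then \eqref{eq:minimal} with $x=Dg_i$ gives $R_i\le(Dg_i)^4$. Hence $g_i\ge R_i^{1/8}$ and $\log R_{i+1}\le\frac78\log R_i$. Since $8\le\log R_i\le2\log n$, there are at most $6\log\log n$ such indices.
\end{itemize}
For large $n$, the three counts sum to less than $h$, a contradiction. The proof for the reverse peeling is identical, with the order of the labels reversed.
\end{proof}

Let $B_0:=\lfloor B/2\rfloor\ge B/4$. Let $E_0$ consist of the $B_0$ earliest edges at every target, or all its edges if there are fewer, and put $U:=E\setminus E_0$. Then $|U|\ge m/2$. Every target in $T(U)$ has exactly $B_0$ edges in $E_0$, and these precede its edges in $U$. For $C\subseteq T(U)$, let $N_0(C)$ be the set of sources joined to $C$ by an edge of $E_0$.

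The following lemma is the key step. It uses Lemma~\ref{lem:grow} once forwards and once backwards to enclose a dense piece between two edges, and repeats this $K$ times.

\begin{lemma}\label{lem:pieces}
There are sets $C_1,\dots,C_K\subseteq T(U)$ with $|C_i|\ge\rho_0A^{1+u}B/D^{2+u}$ such that the sets $N_0(C_1),\dots,N_0(C_K)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $J:=K(h+1)$ and
\[
a:=\Bigl\lfloor\frac A{8J}\Bigr\rfloor,\qquad
b:=\Bigl\lfloor\frac B{8J}\Bigr\rfloor,\qquad
a':=\Bigl\lfloor\frac a{8h}\Bigr\rfloor,\qquad
b':=\Bigl\lfloor\frac b{8h}\Bigr\rfloor .
\]
Since $A,B>n^\delta$, each rounding loses at most a factor of $2$. With $J\le2Kh$, we obtain $a\ge a'\ge2A/D$ and $b\ge b'\ge2B/D$.

Consider the $(a,b)$-peeling of $U$. By~\eqref{eq:peel}, we have $|U^{(J)}|\ge m/2-m/4>0$, so we can choose $e_0\in U^{(J)}$. For $i=1,\dots,K$, suppose that $e_{i-1}\in U^{(J-(i-1)(h+1))}$ has been chosen, and proceed as follows.
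\begin{enumerate}
\item Choose an edge $e_{i-1}'>e_{i-1}$ of $U^{(J-(i-1)(h+1)-1)}$ with the same source as $e_{i-1}$.
\item Apply Lemma~\ref{lem:grow} to $e_{i-1}'$. This yields $X_i\subseteq U^{(J-i(h+1))}$ with $d_S(X_i)\ge a/2$ and $d_T(X_i)\ge b/2$.
\item Consider the reverse $(a',b')$-peeling of $X_i$. Each step deletes at most $a'|S(X_i)|+b'|T(X_i)|\le|X_i|/(2h)$ edges. Choose an edge $e_i\in X_i$ that survives $h$ steps.
\item Apply the reverse version of Lemma~\ref{lem:grow} to $e_i$. This yields $Y_i\subseteq X_i$ with $d_S(Y_i)\ge A/D$ and $d_T(Y_i)\ge B/D$.
\end{enumerate}
Set $C_i:=T(Y_i)$. The bound on $|C_i|$ is \eqref{eq:minimal} with $x=D$.

Let $z_i$ be the source of $e_i$, which for $i<K$ is also the source of $e_i'$. For every $f\in Y_i$, there are chains of at most $h+1$ edges from $e_{i-1}'$ to $f$ and from $f$ to $e_i$. Since $e_i\in X_i$, there is also such a chain from $e_{i-1}'$ to $e_i$.

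Suppose that $s\in N_0(C_i)\cap N_0(C_j)$ for some $i<j$. Choose $st,st'\in E_0$ with $t\in C_i$ and $t'\in C_j$, where possibly $t=t'$. Let $f\in Y_i$ be an edge at $t$, and let $f'\in Y_j$ be an edge at $t'$. By Observation~\ref{obs:chain}, there are trails
\begin{itemize}
\item from $t$ to $z_i$, with labels in $[\lambda(f),\lambda(e_i)]$,
\item from $z_{r-1}$ to $z_r$, with labels in $[\lambda(e'_{r-1}),\lambda(e_r)]$, for every $i<r<j$, and
\item from $z_{j-1}$ to $t'$, with labels in $[\lambda(e'_{j-1}),\lambda(f')]$,
\end{itemize}
each with at most $h+1$ edges. We have $st<f$, and $e_r<e_r'$ for every $r<K$. Hence the edge $st$ followed by these trails is a trail from $s$ to $t'$. The first and the last of the listed trails are nonempty, because they join opposite sides. So the whole trail has at least $3$ and at most $1+K(h+1)=\alpha$ edges. As $st'$ is an edge, this contradicts Lemma~\ref{lem:basic}(a).
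\end{proof}

To finish, we apply the minimality of $E$ once more, now to the early edges at each $C_i$.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $\sigma:=|S(E)|=\rho_0A^uB^2$. We claim that, for every $i$,
\begin{equation}\label{eq:large}
|N_0(C_i)|\ge\frac{\sigma}{16D^\theta}.
\end{equation}
Let $F$ be the set of edges of $E_0$ at $C_i$, and write $z:=|N_0(C_i)|=|S(F)|$. Then $d_T(F)=B_0$ and $d_S(F)=|C_i|B_0/z$.

If $d_S(F)<2$, then Lemma~\ref{lem:pieces} gives $z>|C_i|B_0/2\ge\sigma A/(8D^3)$. This implies \eqref{eq:large}, because $A>n^\delta$.

Otherwise $F$ is thick, so $\rho(F)\ge\rho_0$. By~\eqref{eq:sides}, we have $z\ge\rho_0(|C_i|B_0/z)^uB_0^2$. Consequently,
\[
z^{1+u}\ge\rho_0|C_i|^uB_0^{2+u}
\ge\rho_0\Bigl(\frac{\rho_0A^{1+u}B}{D^{2+u}}\Bigr)^{u}\Bigl(\frac B4\Bigr)^{2+u}
=\frac{\sigma^{1+u}}{4^{2+u}D^{u(2+u)}} .
\]
Taking the $(1+u)$-th root proves \eqref{eq:large}.

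The $K$ sets $N_0(C_i)$ are disjoint subsets of $S(E)$. Thus \eqref{eq:large} gives $K\le16D^\theta\le2^{14}h^2K^\theta$. But $K^{1-\theta}\ge2^{15}h^2$ by the choice of $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an $\alpha$-critical bigraph of order $n$ with $m\ge2n$ edges. Its edge set is thick, and both average degrees are at least $m/n$. Theorem~\ref{thm:critical} gives $m\ge\frac14n^{-\delta}(m/n)^{3+u}$, and hence
\[
m\le2n^{1+(1+\delta)/(2+u)} .
\]
This bound is trivial when $m<2n$. As $u\to(\sqrt5-1)/2$ and $\delta\to0$, the exponent tends to $1+2/(3+\sqrt5)=\gamma$. Choose $u$ and $\delta$ so that it is at most $\gamma+\varepsilon/2$. Then $\alpha=(\log\log n)^{\bigO(1)}$, and the theorem follows from Lemma~\ref{lem:sample} and Observation~\ref{obs:double}.
\end{proof}

\section{Temporal graphs without sparse adjacency spanners}

We use the standard grid configuration for the Szemer\'edi--Trotter theorem. The labels force every temporal path to follow a convex curve. Write $[k]:=\{1,\dots,k\}$.

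\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
The vertices are the points of $[k]\times[2k^2]$ and the lines $y=ax+b$ with $a\in[k]$ and $b\in[k^2]$. Join a point $(x,y)$ to each line $y=ax+b$ through it by an edge with label $x+a$. This graph has $3k^3$ vertices and $k^4$ edges.

Consider a temporal path $(p_0,\ell_1,p_1,\ell_2,\dots,p_{r-1},\ell_r)$ from a point to a line, with $r\ge2$. The edges at a line are strictly ordered by $x$-coordinate, and the edges at a point are strictly ordered by slope. Hence the $x$-coordinates $x_i$ of the points $p_i$ strictly increase, and so do the slopes of the lines.

View the lines as functions. For $1\le i<r$, the function $\ell_{i+1}-\ell_i$ is strictly increasing and vanishes at $x_i>x_0$. Therefore $\ell_{i+1}(x_0)<\ell_i(x_0)$. It follows that $\ell_r$ passes strictly below $p_0$, so $p_0$ and $\ell_r$ are not adjacent.

Thus every edge is the only temporal path from its point to its line, and it belongs to every adjacency $\infty$-spanner. For general $n$, take $k=\lfloor(n/3)^{1/3}\rfloor$ and add isolated vertices.
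\end{proof}

This also settles the case of small lifetime. Suppose that all labels lie in $[L]$, where $2\le L\le n^{1/3}$. One spanning forest for each label forms an adjacency $\infty$-spanner of size at most $nL$. Disjoint copies of the graph above with $k=\lfloor L/2\rfloor$ show that $\Omega(nL)$ edges can be necessary.

\section{Temporal graphs of diameter two}

In this section we prove Theorem~\ref{thm:diameter}. We first make many two-hop paths indispensable, letting them share their middle vertices. The difficulty is to connect all other pairs in two hops without creating a detour for these paths. We control the detours by slopes again.

Let $q\ge2$, $k:=q^7$, and $P:=[q^2]\times[q^3]$. Write $x(p)$ for the first coordinate of $p\in P$. For distinct $p,p'\in P$, let $w(p,p')$ be the slope of the line through them, with $w(p,p')=\infty$ if this line is vertical.

A \emph{block} is a pair $(p,v)\in P\times[q]$. We call $p$ its \emph{point} and $v$ its \emph{position}. The block $(p,v)$ contains $k$ sources $s(p,v,i)$ and $k$ targets $t(p,v,j)$, where $i,j\in[k]$. Two blocks $(p,v)$ and $(p',v')$ with $p\ne p'$ form an \emph{early pair} if
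\[
v+v'\ge2w(p,p'),
\]
and a \emph{late pair} otherwise. Both relations are symmetric.

We add a vertex $m(p,i,j)$ for all $p\in P$ and $i,j\in[k]$. We also add a vertex $g(\ell,u,i,j)$ for every line $\ell$ that meets $P$ and has slope $v\in[q]$, every $u\in[v-1]$, and all $i,j\in[k]$. Labels are pairs, ordered lexicographically, and their first entry is called the \emph{phase}. The edges of the five phases are as follows.
\begin{enumerate}
\item For every ordered early pair $(\beta,\beta')$ and every source $s$ of $\beta$, add a new vertex. Join it to $s$ with label $(1,1)$, and to all targets of $\beta'$ with label $(1,2)$.
\item For every $p\in\ell\cap P$, join $g(\ell,u,i,j)$ to $s(p,v,i)$ with label $(2,x(p))$, where $v$ is the slope of~$\ell$.
\item For every $v\in[q]$, join $m(p,i,j)$ to $s(p,v,i)$ with label $(3,2v-1)$, and to $t(p,v,j)$ with label $(3,2v)$.
\item For every $p\in\ell\cap P$, join $g(\ell,u,i,j)$ to $t(p,u,j)$ with label $(4,x(p))$.
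\item For every ordered late pair $(\beta,\beta')$ and every target $t$ of $\beta'$, add a new vertex. Join it to all sources of $\beta$ with label $(5,1)$, and to $t$ with label $(5,2)$.
\end{enumerate}

\begin{lemma}\label{lem:twohops}
Every source reaches every target by a temporal path with two edges.
\end{lemma}

\begin{proof}
Consider $s(p,v,i)$ and $t(p',v',j)$. If $p\ne p'$, use the vertex added in phase 1 or in phase 5. If $p=p'$ and $v\le v'$, use $m(p,i,j)$. If $p=p'$ and $v>v'$, use $g(\ell,v',i,j)$, where $\ell$ is the line of slope $v$ through $p$.
\end{proof}

\begin{lemma}\label{lem:unique}
The only temporal path from $s:=s(p,v,i)$ to $t:=t(p,v,j)$ is $(s,m(p,i,j),t)$.
\end{lemma}

\begin{proof}
Let $Q$ be a temporal $s$-$t$-path. Let $y$ be the vertex that $Q$ has reached after its edges of phases 1 and 2, and let $y'$ be the vertex it has reached after its edges of phase 3. We show that $y=s$ and $y'=t$.

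We first follow $Q$ forwards from $s$. Suppose that it uses phase 1. Then it ends this phase at a target of a block that forms an early pair with $(p,v)$, because the vertices added in phase 1 have no later edges. Targets have no edges in phase 2, so this target is $y$. If $Q$ does not use phase 1, then in phase 2 it can only move along the line of slope $v$ through $p$. It meets at most one source at each point, always of position $v$, and for such a point $p'\neq p$ we have $v+v=2w(p,p')$. Hence one of the following holds:
\begin{itemize}
\item[(F1)] $y=s$;
\item[(F2)] $y$ lies in a block that forms an early pair with $(p,v)$;
\item[(F3)] $y=g(\ell,u,i',j')$ with $u<v$.
\end{itemize}

Next we follow $Q$ backwards from $t$. Suppose that it uses phase 5. Then it begins this phase at a source of a block that forms a late pair with $(p,v)$, because the vertices added in phase 5 have no earlier edges. Sources have no edges in phase 4, so this source is $y'$. If $Q$ does not use phase 5, then in phase 4 it visits only targets of position $v$ and vertices $g(\ell,v,i',j')$. Between consecutive targets, the $x$-coordinate strictly increases along a line of slope greater than $v$. So every such target other than $t$ has a point $p'\ne p$ with $w(p,p')>v$. Hence one of the following holds:
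\begin{itemize}
\item[(B1)] $y'=t$;
\item[(B2)] $y'$ lies in a block that forms a late pair with $(p,v)$;
\item[(B3)] $y'=g(\ell,v,i',j')$.
\end{itemize}

The $g$-vertices have no edges in phase 3. Thus either of (F3) and (B3) would force $y=y'$, which would require both (F3) and (B3), and hence $u=v$. So neither holds, and $y$ and $y'$ lie in blocks.

A temporal path in phase 3 between two blocks preserves the point and does not decrease the position. In case (F2), the block of $y'$ therefore also forms an early pair with $(p,v)$, which excludes both (B1) and (B2). So $y=s$. Then $y'$ has point $p$, which excludes (B2), and so $y'=t$.

Consequently, $Q$ uses only the labels $(3,2v-1)$ and $(3,2v)$. The edges with the first label form disjoint stars centered at sources, and those with the second form disjoint stars centered at targets. The stars of $s$ and $t$ share only the vertex $m(p,i,j)$.
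\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Add two vertices $z$ and $z'$, a label $-\infty$ below all others, and a label $+\infty$ above all others. Join $z$ to every source with label $+\infty$, and to every other vertex, including $z'$, with label $-\infty$. Join $z'$ with label $+\infty$ to every vertex other than $z$ and the targets. Finally, replace the labels by positive integers in the same order.

Every vertex that is not a source reaches all vertices in at most two hops through $z$. A source is adjacent to $z$, reaches all other non-targets in at most two hops through $z'$, and reaches all targets by Lemma~\ref{lem:twohops}. So the temporal diameter is two.

A temporal path from a source to a target uses none of the new edges, because no source has an edge with label $-\infty$ and no target has an edge with label $+\infty$. Hence Lemma~\ref{lem:unique} remains valid, and every temporal spanner contains all $2|P|qk^2=2q^{20}$ edges of phase 3.

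It remains to count the vertices. There are $q^6$ blocks, with $2q^{13}$ sources and targets in total, and there are $q^5k^2=q^{19}$ vertices $m(p,i,j)$. For each slope in $[q]$, at most $2q^3$ lines meet $P$, so there are at most $2q^5k^2=2q^{19}$ vertices $g(\ell,u,i,j)$. Phases 1 and 5 each add at most $q^{12}k=q^{19}$ vertices. Thus $n=\Theta(q^{19})$, and $2q^{20}=\Omega(n^{20/19})$.
\end{proof}

\end{document}
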